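\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\curlh}{\operatorname{curl}_h}
\newcommand{\divh}{\operatorname{div}_h}

\begin{document}
\title[The one-component criterion for the MHD system]
{A short proof of the scaling-invariant one-component criterion for the
three-dimensional magnetohydrodynamics system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamazaki's blow-up criterion for the three-dimensional
magnetohydrodynamics system, which involves scaling-invariant norms of the
magnetic field and of one velocity component. We measure the third components
of the vorticity and of the current density in
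$L^2(\R_{x_3};L^{5/3}(\R^2))$. The nonlinear terms are then bounded by
standard inequalities on horizontal planes, with no frequency decomposition.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper concerns the magnetohydrodynamics (MHD) system in $\R^3$,
\begin{subequations}\label{mhd}
\begin{align}
&\partial_tu+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla\pi=\Delta u,\label{mhdu}\\
&\partial_tb+(u\cdot\nabla)b-(b\cdot\nabla)u=\Delta b,\label{mhdb}\\
&\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{align}
\end{subequations}
for a velocity $u$ and a magnetic field $b$, both vanishing at infinity, and a
pressure $\pi$. As in \cite{Y}, the viscosity and the diffusivity equal one, and
\[
\Omega\triangleq\nabla\times u,\qquad j\triangleq\nabla\times b,\qquad
\omega\triangleq\Omega^3,\qquad d\triangleq j^3 .
\]
The case $b\equiv0$ is the Navier--Stokes equations (NSE). Both systems are
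invariant under the scaling $(u,b)\mapsto\lambda(u,b)(\lambda x,\lambda^2t)$.

Regularity criteria in norms that respect this scaling grew out of the work of
Prodi, Ladyzhenskaya and Serrin \cite{S}; see \cite{HX} for the MHD system. The
early criteria on a single velocity component, such as \cite{KZ}, were not
scaling-invariant. Chemin and Zhang \cite{CZ} proved that blow-up for the NSE
at a time $T^*<\infty$ forces $u^3\notin L^p(0,T^*;\dot H^{\frac12+\frac2p})$
for $4<p<6$. The range became $4<p<\infty$ in \cite{CZZ}, and $2\le p<\infty$
in the streamlined proof of Han, Lei, Li and Zhao \cite{HLLZ}. Recent
refinements are in \cite{GXZ,LYZ}, and a criterion with a Lorentz norm in time
is in \cite{WWZ}. Yamazaki \cite{Y} carried the result of \cite{CZ} over to
\eqref{mhd}, using the quantity
\[
\|f\|_{SC_{p,p_1,p_2}}\triangleq\|f\|_{\dot H^{\frac12+\frac2p}}^p
+\|f\|_{L^{p_1}}^{r_1}+\|\nabla f\|_{L^{p_2}}^{r_2},\qquad
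\frac3{p_1}+\frac2{r_1}=1,\quad\frac3{p_2}+\frac2{r_2}=2 .
\]
Liu \cite{L} showed that its first term suffices and allowed $4<p<\infty$. Han
and Zhao \cite{HZ} enlarged the range again.

For $p>4$, the proofs of these Sobolev criteria that are known to us rest on
long paraproduct computations, even when $b\equiv0$. Our aim is a short proof of
the following theorem.

\begin{theorem}[Yamazaki \cite{Y}]\label{main}
Let $\Omega_0,j_0\in L^{\frac32}(\R^3)$. Then \eqref{mhd} has a unique maximal
solution
$u,b\in C([0,T^*);\dot H^{\frac12})\cap L^2_{loc}([0,T^*);\dot H^{\frac32})$,
and for every $T<T^*$
\begin{equation}\label{local}
\begin{split}
&\sup_{[0,T]}\Big(\|\Omega\|_{L^{\frac32}}^{\frac32}
+\|j\|_{L^{\frac32}}^{\frac32}\Big)
+\sum_\pm\int_0^T\!\!\int_{\R^3}|\nabla(\Omega\pm j)|^2
|\Omega\pm j|^{-\frac12}\,dx\,dt\\
&\quad\le c\Big(1+\|\Omega_0\|_{L^{\frac32}}^{\frac32}
+\|j_0\|_{L^{\frac32}}^{\frac32}\Big)
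\exp\Big(\int_0^T\|u\|_{\dot H^{\frac32}}^2+\|b\|_{\dot H^{\frac32}}^2\,dt\Big)
<\infty .
\end{split}
\end{equation}
If $T^*<\infty$, then for all $p\in(4,6)$, $p_1>9$ and $p_2>\frac92$,
\begin{equation}\label{crit}
\int_0^{T^*}\|u^3\|_{\dot H^{\frac12+\frac2p}}^p+\|b\|_{SC_{p,p_1,p_2}}\,dt
=\infty .
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The strategy of estimating $\omega$ in a Lebesgue space of exponent
$r<2$, together with $\partial_3u^3$ in a Sobolev space of negative horizontal
order, is due to \cite{CZ,CZZ}. From \cite{HLLZ}, the closest work in method,
we take the norm $\||\nabla_h|^{-\delta}\nabla u^3\|_{L^2}$ and the final
passage through $\dot H^1$. Traces and product laws on horizontal planes were
used in the case $p=2$ in \cite{CGZ,G,GXZ}.

\item The new point is to replace $L^r(\R^3)$ by $L^2(\R_{x_3};L^r(\R^2))$.
Horizontal transport and diffusion still behave well in this space. Moreover,
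$\omega$ and $\nabla u^3$ now have the same integrability in $x_3$, so together
they control one Hilbert norm of the whole of $u$; see \eqref{hodge}. Hence the
horizontal velocity need not be split into curl and divergence parts in the
nonlinear terms. Each term has one factor that is bounded in $x_3$ and two that
are square integrable, and what is left is an inequality in $\R^2$.

\item The identity \eqref{lie} gives the equations for $\omega$ and $d$ the
same form, so the magnetic field needs no estimates of its own. The proof of
\eqref{crit} does not use that viscosity and diffusivity are equal.

\item As in \cite{L}, only the first term of $\|b\|_{SC_{p,p_1,p_2}}$ is used.
One further estimate, not needed for Theorem \ref{main}, covers all
$p\in(2,\infty)$ with norms that contain no vertical derivative
(Proposition \ref{ext}).
\end{enumerate}
\end{remark}

Section 2 contains the notation and two lemmas, and Sections 3--5 prove
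\eqref{crit}. The local theory, including \eqref{local}, is in the Appendix.

\section{Preliminaries}

We write $\lesssim$ for an inequality up to a constant that depends only on the
exponents, and $\int$ for $\int_{\R^3}dx$. Let $x_h=(x_1,x_2)$,
$f^h=(f^1,f^2)$, $\nabla_h=(\partial_1,\partial_2)$ and
\[
\divh f\triangleq\partial_1f^1+\partial_2f^2,\qquad
\curlh f\triangleq\partial_1f^2-\partial_2f^1,\qquad
\Lambda\triangleq(-\partial_1^2-\partial_2^2)^{\frac12}.
\]
Given $p\in(4,6)$, we fix
\[
\sigma\triangleq\frac2p\in\Big(\frac13,\frac12\Big),\qquad
\delta\triangleq\frac15,\qquad r\triangleq\frac2{1+\delta}=\frac53,\qquad
r'\triangleq\frac2{1-\delta}=\frac52 .
\]
Except in \eqref{J1}, we use only that
\begin{equation}\label{par}
0<\delta\le\tfrac15,\qquad\delta<\sigma<1-2\delta,\qquad 1-\sigma<r-1 .
\end{equation}
By $\|f\|_{L^q_h}$ we mean the norm of $f(\cdot,x_3)$ in $L^q(\R^2)$, which is
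a function of $x_3$. We set
\[
\|f\|_s\triangleq\|\Lambda^sf\|_{L^2(\R^3)},\qquad
[f]_s\triangleq\sup_{x_3}\|\Lambda^sf\|_{L^2_h},\qquad
\|f\|_E^2\triangleq\int_\R\|f\|_{L^r_h}^2\,dx_3 .
\]

We quote three standard inequalities in $\R^2$. The first is Sobolev's
inequality: $\|f\|_{L^{q_2}_h}\lesssim\|\Lambda^sf\|_{L^{q_1}_h}$ for
$1<q_1<q_2<\infty$ and $s=\frac2{q_1}-\frac2{q_2}$. In particular,
\begin{equation}\label{emb}
\|f\|_{-\delta}\lesssim\|f\|_E .
\end{equation}
The second is the fractional Leibniz rule \cite{GO}: if $s>0$, all exponents lie
in $(1,\infty)$, and $\frac1q=\frac1{q_1}+\frac1{q_2}=\frac1{q_3}+\frac1{q_4}$,
then
\begin{equation}\label{leib}
\|\Lambda^s(fg)\|_{L^q_h}\lesssim\|\Lambda^sf\|_{L^{q_1}_h}\|g\|_{L^{q_2}_h}
+\|f\|_{L^{q_3}_h}\|\Lambda^sg\|_{L^{q_4}_h}.
\end{equation}
The third is the product law \cite[Corollary 2.55]{BCD}: if $\alpha,\beta<1$
and $\alpha+\beta>0$, then
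\begin{equation}\label{prod}
\|\Lambda^{\alpha+\beta-1}(fg)\|_{L^2_h}\lesssim
\|\Lambda^\alpha f\|_{L^2_h}\|\Lambda^\beta g\|_{L^2_h}.
\end{equation}

\begin{lemma}
For $0<s<1$, and for $\alpha,\beta,\gamma<1$ with $\alpha+\beta+\gamma=1$,
\begin{align}
[f]_s&\lesssim\|f\|_{\dot H^{s+\frac12}(\R^3)},\label{trace}\\
\Big|\int f_1f_2f_3\Big|&\lesssim[f_1]_\alpha\|f_2\|_\beta\|f_3\|_\gamma .
\label{tri}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{trace} is the usual trace theorem. Indeed,
$\int_\R|\xi|^{-2s-1}d\xi_3=c|\xi_h|^{-2s}$, so that
$|\xi_h|^{2s}(\int_\R|\hat f|\,d\xi_3)^2\lesssim
\int_\R|\xi|^{2s+1}|\hat f|^2d\xi_3$, and we integrate in $\xi_h$. For
\eqref{tri}, note that $\alpha+\beta=1-\gamma>0$. We apply \eqref{prod} and
duality on each plane, and then the Cauchy--Schwarz inequality in $x_3$.
\end{proof}

The multiplier for an energy estimate in $E$ is the derivative of
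$\frac12\|\theta\|_E^2$, namely
\[
\theta^*\triangleq\rho^{2-r}|\theta|^{r-2}\theta,\qquad\text{where }
\rho(x_3)\triangleq\|\theta\|_{L^r_h}.
\]
The second bound below is a planar form of the composition estimates in
\cite{CZ,CZZ,LYZ}.

\begin{lemma}\label{dual}
If $\theta\in W^{k,r}(\R^3)$ for all $k$, then
\begin{align}
-\int\Delta\theta\,\theta^*&\ge(r-1)\|\nabla\theta\|_E^2,\label{diss}\\
\Big(\int_\R\|\Lambda^{1-\sigma}\theta^*\|_{L^{r'}_h}^2dx_3\Big)^{\frac12}
&\lesssim\|\theta\|_E^\sigma\|\nabla\theta\|_E^{1-\sigma}.\label{star}
\end{align}
\end{lemma}

\begin{proof}
Put $\mu(x_3)\triangleq\|\nabla\theta\|_{L^r_h}$. The function $\rho$ is
bounded and Lipschitz, with $|\rho'|\le\mu$ and
$\rho^{r-1}\rho'=\int_{\R^2}|\theta|^{r-2}\theta\,\partial_3\theta\,dx_h$.
Integration by parts gives
\[
-\int\Delta\theta\,\theta^*\ge(r-1)\int_{\{\theta\ne0\}}\rho^{2-r}
|\theta|^{r-2}|\nabla\theta|^2dx+(2-r)\int_\R(\rho')^2dx_3 .
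\]
To justify this, replace $\theta^*$ by
$(\rho+\kappa)^{2-r}(\theta^2+\varepsilon)^{\frac r2-1}\theta$, let
$\varepsilon\to0$ and then $\kappa\to0$, and use Fatou's lemma. By H\"older's
inequality on each plane,
$\mu^2\le\rho^{2-r}\int_{\{\theta\neq0\}}|\theta|^{r-2}|\nabla\theta|^2dx_h$.
This proves \eqref{diss}.

For $0<s<1$ we have $\Lambda^sg=c_s\int_{\R^2}(g-g(\cdot+y))|y|^{-2-s}dy$. The
map $z\mapsto|z|^{r-2}z$ is H\"older continuous of order $r-1$, and
$(r-1)r'=r$. Hence, for $y\in\R^2$,
\[
\|\theta^*-\theta^*(\cdot+y)\|_{L^{r'}_h}
\lesssim\rho^{2-r}\|\theta-\theta(\cdot+y)\|_{L^r_h}^{r-1}
\lesssim\rho^{2-r}\min(\rho,\mu|y|)^{r-1}.
\]
We take $s=1-\sigma<r-1$ and split the integral at $|y|=\rho/\mu$. This gives
$\|\Lambda^{1-\sigma}\theta^*\|_{L^{r'}_h}\lesssim\rho^\sigma\mu^{1-\sigma}$,
and \eqref{star} follows by H\"older's inequality in $x_3$.
\end{proof}

\section{Three Propositions}

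Let $U\triangleq(u,b)$ be the maximal solution. We show in Section
\ref{sec:local} that
\begin{equation}\label{reg}
\nabla U,\ \partial_tU,\ \nabla\pi\in C((0,T^*);W^{k,\frac32}(\R^3))
\qquad\text{for all }k .
\end{equation}
Note that
$W^{2,\frac32}\subset W^{1,r}\subset(L^r\cap L^\infty)(\R;L^r_h)\subset E$.
Thus \eqref{reg} and \eqref{emb} justify the computations below for $0<t<T^*$,
and the following quantities are finite:
\begin{align*}
X^2&\triangleq\|\omega\|_E^2+\|d\|_E^2+\|\nabla u^3\|_{-\delta}^2
+\|\nabla b^3\|_{-\delta}^2,\\
D^2&\triangleq\|\nabla\omega\|_E^2+\|\nabla d\|_E^2
+\|\nabla^2u^3\|_{-\delta}^2+\|\nabla^2b^3\|_{-\delta}^2,\\
M&\triangleq X^\sigma D^{1-\sigma},\qquad
A\triangleq\|u^3\|_{\dot H^{\frac12+\sigma}}+\|b\|_{\dot H^{\frac12+\sigma}} .
\end{align*}
By \eqref{trace},
\begin{equation}\label{A}
[u^3]_\sigma+[b]_\sigma\lesssim A .
\end{equation}
If $\nabla\cdot f=0$, then $\divh f=-\partial_3f^3$, and Plancherel's theorem
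gives
$\|f\|_{1-\delta}^2=\|\curlh f\|_{-\delta}^2+\|\nabla f^3\|_{-\delta}^2$. We
apply this to $u$, $b$ and their first derivatives. By \eqref{emb},
\begin{equation}\label{hodge}
\|U\|_{1-\delta}\lesssim X,\qquad\|\nabla U\|_{1-\delta}\lesssim D .
\end{equation}
Interpolating between these two bounds, we get for $f\in\{u,b\}$
\begin{equation}\label{M}
\|\nabla f^3\|_{1-\delta-\sigma}\lesssim\|\nabla_hf\|_{1-\delta-\sigma}
\le\|\Lambda^{1-\delta}f\|_{\dot H^{1-\sigma}(\R^3)}\lesssim M .
\end{equation}

\begin{proposition}\label{P1}
For $\theta\in\{\omega,d\}$ and $0<t<T^*$,
\[
\frac12\partial_t\|\theta\|_E^2+(r-1)\|\nabla\theta\|_E^2\lesssim AMD .
\]
\end{proposition}

\begin{proof}
For any field $f$, expanding the derivatives shows that
\begin{equation}\label{lie}
\curlh\Big(u^h\cdot\nabla_hf^h+\sum_{k=1}^2f^k\nabla_hu^k\Big)
=\divh(u^h\curlh f).
\end{equation}
When $f=u$, the sum over $k$ is a horizontal gradient and has no curl. Applying
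$\curlh$ to \eqref{mhdu} and \eqref{mhdb}, we therefore obtain
\[
\partial_t\theta-\Delta\theta=-\divh(\theta u^h)+\curlh F_\theta,
\]
where
\[
F_\omega=b\cdot\nabla b^h-u^3\partial_3u^h,\qquad
F_d=b\cdot\nabla u^h-u^3\partial_3b^h+\sum_{k=1}^2b^k\nabla_hu^k .
\]
We multiply by $\theta^*$, integrate, and call the two terms on the right $I_1$
and $I_2$. By \eqref{diss}, it suffices to bound these by $AMD$.

Since $\rho$ depends only on $x_3$, integrating by parts first in $x_h$ and then
in $x_3$ gives
\[
I_1=\frac1{r'}\int\partial_3u^3\,\rho^{2-r}|\theta|^r
=-\frac1{r'}\int u^3G\,\theta^*,\qquad
G\triangleq r\,\partial_3\theta+(2-r)\frac{\rho'}{\rho}\theta .
\]
(Again one first replaces $\rho$ by $\rho+\kappa$; we set $G=0$ where
$\rho=0$.) We have $\|G\|_{L^r_h}\le2\|\nabla\theta\|_{L^r_h}$. We use
H\"older's inequality on each plane with the exponents $\frac2{1-\sigma}$, $r$,
$\frac2{\sigma-\delta}$, and then Sobolev's inequality, \eqref{A} and
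\eqref{star}:
\[
|I_1|\lesssim\int_\R\|\Lambda^\sigma u^3\|_{L^2_h}\|\nabla\theta\|_{L^r_h}
\|\Lambda^{1-\sigma}\theta^*\|_{L^{r'}_h}dx_3\lesssim ADM .
\]

Each component of $F_\theta$ is a sum of products $\pm ag$, where
$a\in\{u^3,b^1,b^2,b^3\}$ and $g$ is an entry of $\nabla U$. By \eqref{leib},
Sobolev's inequality and \eqref{A},
\[
\|\Lambda^\sigma(ag)\|_{L^r_h}\lesssim
\|\Lambda^\sigma a\|_{L^2_h}\|g\|_{L_h^{\frac2\delta}}
+\|a\|_{L_h^{\frac2{1-\sigma}}}\|\Lambda^\sigma g\|_{L_h^{\frac2{\sigma+\delta}}}
\lesssim A\|\Lambda^{1-\delta}g\|_{L^2_h}.
\]
The Riesz transforms are bounded on $L^r(\R^2)$, so \eqref{star} and
\eqref{hodge} give
\[
|I_2|\lesssim\int_\R\|\Lambda^\sigma F_\theta\|_{L^r_h}
\|\Lambda^{1-\sigma}\theta^*\|_{L^{r'}_h}dx_3
\lesssim A\|\nabla U\|_{1-\delta}M\lesssim ADM .\qedhere
\]
\end{proof}

\begin{proposition}\label{P2}
For $0<t<T^*$,
\[
\frac12\partial_t\big(\|\nabla u^3\|_{-\delta}^2+\|\nabla b^3\|_{-\delta}^2\big)
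+\|\nabla^2u^3\|_{-\delta}^2+\|\nabla^2b^3\|_{-\delta}^2\lesssim AMD .
\]
\end{proposition}

\begin{proof}
Let $K\triangleq\Lambda^{-2\delta}$. We multiply the third components of
\eqref{mhdu} and \eqref{mhdb} by $-K\Delta u^3$ and $-K\Delta b^3$
respectively. This shows that the left side equals
\[
\int(u\cdot\nabla u^3-b\cdot\nabla b^3)K\Delta u^3
+\int(u\cdot\nabla b^3-b\cdot\nabla u^3)K\Delta b^3
-\int\Delta\pi\,K\partial_3u^3 .
\]
Taking the divergence of \eqref{mhdu} gives
\[
-\Delta\pi=2\nabla_hu^3\cdot\partial_3u^h-2\nabla_hb^3\cdot\partial_3b^h
+Q(u)-Q(b),
\]
where $Q(f)\triangleq(\divh f)^2+\sum_{i,k=1}^2\partial_if^k\partial_kf^i$ is a
quadratic form in $\nabla_hf^h$. In the terms with $Q$ we integrate by parts in
$x_3$. Four kinds of terms remain, with $f,g\in\{u,b\}$ and
$w\in\{u^3,b^3\}$, and we apply \eqref{tri} to each:
\begin{subequations}
\begin{align}
\Big|\int f^h\cdot\nabla_hg^3\,K\Delta w\Big|&\lesssim
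[f^h]_{\frac32-\delta-\sigma}\,\|\nabla_hg^3\|_{\sigma-\frac12}\,
\|K\Delta w\|_\delta,\label{J1}\\
\Big|\int f^3\,\partial_3g^3\,K\Delta w\Big|&\lesssim
[f^3]_\sigma\,\|\partial_3g^3\|_{1-\delta-\sigma}\,\|K\Delta w\|_\delta,
\label{J2}\\
\Big|\int\nabla_hf^3\cdot\partial_3f^h\,K\partial_3u^3\Big|&\lesssim
[\nabla_hf^3]_{\sigma-1}\,\|K\partial_3u^3\|_{1+\delta-\sigma}\,
\|\partial_3f^h\|_{1-\delta},\label{J3}\\
\Big|\int Ku^3\,\partial_3Q(f)\Big|&\lesssim
[Ku^3]_{\sigma+2\delta}\,\|\nabla_hf^h\|_{1-\delta-\sigma}\,
\|\partial_3\nabla_hf^h\|_{-\delta}.\label{J4}
\end{align}
\end{subequations}
In each line the three indices add up to one. Each index is less than one, by
\eqref{par} and, in \eqref{J1}, because $\sigma+\delta>\frac12$.

In \eqref{J2}--\eqref{J4} the three factors are bounded, in this order, by $A$,
$M$ and $D$; see \eqref{A}, \eqref{M}, \eqref{hodge} and the definition of $D$.
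In \eqref{J1} the second factor is $\|g^3\|_{\sigma+\frac12}\le A$ and the
third is at most $D$. Since $\sigma<\frac12$, we may bound the first by
\eqref{trace} and \eqref{M}:
\[
[f^h]_{\frac32-\delta-\sigma}=[\Lambda^{1-\delta}f^h]_{\frac12-\sigma}
\lesssim\|\Lambda^{1-\delta}f\|_{\dot H^{1-\sigma}(\R^3)}\lesssim M .\qedhere
\]
\end{proof}

\begin{proposition}\label{P3}
For $0<t_0\le t<T^*$,
\[
X^2(t)+\int_{t_0}^tD^2\,d\tau\lesssim
X^2(t_0)\exp\Big(c\int_{t_0}^tA^p\,d\tau\Big).
\]
\end{proposition}

\begin{proof}
We add Propositions \ref{P1} and \ref{P2} and use Young's inequality, recalling
that $p=2/\sigma$:
\[
\frac12\partial_tX^2+(r-1)D^2\le cAX^\sigma D^{2-\sigma}
\le\frac{r-1}2D^2+c'A^pX^2 .
\]
The claim follows from Gronwall's inequality.
\end{proof}

\section{Blow-up criterion}

\begin{proposition}\label{P4}
If $0<t_0<T^*<\infty$, then
$\int_{t_0}^{T^*}A^p+\|\nabla_hU\|_{L^2}^4\,dt=\infty$.
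\end{proposition}

\begin{proof}
We apply $\partial_k$ to \eqref{mhdu} and \eqref{mhdb}, multiply by
$\partial_ku$ and $\partial_kb$, integrate and sum. Because $u$ and $b$ are
divergence-free, the pressure and the nonlinear terms containing second
derivatives cancel. Thus
$\frac12\partial_t\|\nabla U\|_{L^2}^2+\|\nabla^2U\|_{L^2}^2$ is a sum of terms
\[
\pm\int\partial_kf^l\,\partial_lg\cdot\partial_kv,\qquad f,g,v\in\{u,b\}.
\]
If $l\le2$, such a term is at most
\[
\|\nabla_hU\|_{L^2}\|\nabla U\|_{L^4}^2\lesssim
\|\nabla_hU\|_{L^2}\|\nabla U\|_{L^2}^{\frac12}\|\nabla^2U\|_{L^2}^{\frac32}.
\]
If $l=3$, we integrate by parts in $x_k$. Then \eqref{tri} and \eqref{A} give
the bound
\[
[f^3]_\sigma\|\nabla U\|_{1-\sigma}\|\nabla^2U\|_0\lesssim
A\|\nabla U\|_{L^2}^\sigma\|\nabla^2U\|_{L^2}^{2-\sigma}.
\]
By Young's inequality,
\[
\partial_t\|\nabla U\|_{L^2}^2\lesssim
\big(A^p+\|\nabla_hU\|_{L^2}^4\big)\|\nabla U\|_{L^2}^2 .
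\]
Since $\|\nabla U(t)\|_{L^2}$ is unbounded as $t\uparrow T^*$ (Section
\ref{sec:local}), Gronwall's inequality proves the claim.
\end{proof}

\section{Proof of \eqref{crit} in Theorem \ref{main}}

Suppose that $T^*<\infty$ and that \eqref{crit} fails. Then
$A\in L^p(0,T^*)$. Let $t_0=T^*/2$. Proposition \ref{P3} gives
$X\in L^\infty(t_0,T^*)$ and $D\in L^2(t_0,T^*)$. By interpolation and
\eqref{hodge},
\[
\|\nabla_hU\|_{L^2}\le\|U\|_{1-\delta}^{1-\delta}\|U\|_{2-\delta}^\delta
\lesssim X^{1-\delta}D^\delta .
\]
As $4\delta\le2$, the right side belongs to $L^4(t_0,T^*)$. This contradicts
Proposition \ref{P4}.\qed

\section{Appendix}

\subsection{Local theory of Theorem \ref{main}}\label{sec:local}

The Biot--Savart law gives $\nabla U_0\in L^{\frac32}$, and hence
$U_0\in\dot H^{\frac12}$. We use the classical Fujita--Kato theory
(\cite{FK}, \cite[Chapter 5]{BCD}), which applies unchanged to \eqref{mhd}; see
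also \cite{MY}. It provides a unique maximal solution in the class of Theorem
\ref{main}, with the following properties:
\begin{itemize}
\item $U\in C((0,T^*);\dot H^s)$ for every $s\ge\frac12$;
\item $t^{\frac14}\|\nabla U(t)\|_{L^2}\to0$ as $t\to0$;
\item if $T^*<\infty$, then $\|\nabla U(t)\|_{L^2}$ is unbounded as
$t\uparrow T^*$.
\end{itemize}

We first prove \eqref{reg}. Write \eqref{mhd} as
$\partial_tU-\Delta U=\mathbb PN$, where $\mathbb P$ is the Leray projection
acting on each of the two fields and $N$ is bilinear in $(U,\nabla U)$. Then
\[
\nabla U(t)=e^{(t-s)\Delta}\nabla U(s)
+\int_s^t\nabla e^{(t-\tau)\Delta}\mathbb PN(\tau)\,d\tau,
\]
and $\nabla e^{t\Delta}\mathbb P$ has norm $O(t^{-\frac12})$ on $L^{\frac32}$.
Since $\dot H^{\frac12}\subset L^3$, we have $U\in C((0,T^*);W^{k,3})$, and so
$N\in C((0,T^*);W^{k,\frac32})$, for all $k$. Also, as $\tau\to0$,
\[
\|N(\tau)\|_{L^{\frac32}}\lesssim\|U\|_{L^6}\|\nabla U\|_{L^2}
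\lesssim\|\nabla U\|_{L^2}^2=o(\tau^{-\frac12}).
\]
Taking $s=0$ gives $\nabla U\in C([0,T^*);L^{\frac32})$. Taking $s>0$ then
gives \eqref{reg} for $\nabla U$, and the equations give it for $\partial_tU$
and $\nabla\pi$.

Next we prove \eqref{local}. Let $Y=\Omega\pm j$. The curl of the sum or
difference of \eqref{mhdu} and \eqref{mhdb} reads
\[
\partial_tY-\Delta Y+(u\mp b)\cdot\nabla Y=H,\qquad|H|\lesssim|\nabla U|^2,
\]
so that $\|H\|_{L^{\frac32}}\lesssim\|U\|_{\dot H^{\frac32}}^2$. We multiply by
$(|Y|^2+\varepsilon)^{-\frac14}Y$, integrate, and let $\varepsilon\to0$. The
transport term vanishes, and
\[
\frac23\partial_t\|Y\|_{L^{\frac32}}^{\frac32}
+\frac12\int|\nabla Y|^2|Y|^{-\frac12}
\lesssim\|U\|_{\dot H^{\frac32}}^2\|Y\|_{L^{\frac32}}^{\frac12}.
\]
Put $m\triangleq\sup_{[0,T]}\|Y\|_{L^{\frac32}}$ and
$S\triangleq\int_0^T\|U\|_{\dot H^{\frac32}}^2dt$; both are finite. Integration
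in time yields
\[
m^{\frac32}+\int_0^T\!\!\int|\nabla Y|^2|Y|^{-\frac12}\,dt
\lesssim\|Y(0)\|_{L^{\frac32}}^{\frac32}+Sm^{\frac12}.
\]
By Young's inequality we may replace $Sm^{\frac12}$ by $S^{\frac32}\le e^S$.
Summing over the two signs gives \eqref{local}, which completes the proof of
Theorem \ref{main}.

\subsection{Additional estimates}

The following strengthening is not used above. By \eqref{trace}, it implies
\eqref{crit} for every $p\in(2,\infty)$.

\begin{proposition}\label{ext}
If $T^*<\infty$ in Theorem \ref{main}, then for every $p\in(2,\infty)$
\[
\int_0^{T^*}\sup_{x_3\in\R}
\|(u^3,b)(\cdot,x_3,t)\|_{\dot H^{\frac2p}(\R^2)}^p\,dt=\infty .
\]
\end{proposition}

\begin{proof}
Let $\sigma=\frac2p$, choose $\delta$ so small that \eqref{par} holds with
$r=\frac2{1+\delta}$, and redefine $A\triangleq[u^3]_\sigma+[b]_\sigma$.
Everything in Sections 2--5 remains valid except the treatment of the integrals
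in \eqref{J1}. In these we write $\Delta=\sum_k\partial_k^2$ and integrate by
parts once. The terms $\int\partial_kf^h\cdot\nabla_hg^3\,K\partial_kw$ are
bounded by $AMD$ exactly as in \eqref{J3}. The others add up to
\[
\sum_{k=1}^3\Big(B(b^h,\partial_ku^3,\partial_kb^3)
-\frac12B(u^h,\partial_ku^3,\partial_ku^3)
-\frac12B(u^h,\partial_kb^3,\partial_kb^3)\Big),
\]
where
\[
B(V,\varphi,\psi)\triangleq\int(V\cdot\nabla_h\varphi)K\psi
+(V\cdot\nabla_h\psi)K\varphi .
\]
Let $\xi,\eta,\zeta\in\R^2$ be the horizontal frequencies of $V,\varphi,\psi$,
so that $\xi+\eta+\zeta=0$. Up to a constant, the symbol of $B$ is
\[
\eta|\zeta|^{-2\delta}+\zeta|\eta|^{-2\delta}
=-\xi|\eta|^{-2\delta}+\eta\big(|\zeta|^{-2\delta}-|\eta|^{-2\delta}\big).
\]
If $|\eta|\le|\zeta|$, the mean value theorem bounds its modulus by
$2|\xi||\eta|^{-2\delta}$. By symmetry, the modulus is always at most
$2|\xi|(|\eta|^{-2\delta}+|\zeta|^{-2\delta})$. Replacing a horizontal Fourier
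transform by its modulus changes neither $[\cdot]_s$ nor $\|\cdot\|_s$. Hence
\eqref{tri}, with the indices $(\sigma,\beta,\gamma+2\delta)$ and
$(\sigma+2\delta,\beta,\gamma)$, gives
\[
|B(V,\varphi,\psi)|\lesssim[\psi]_\sigma\|\nabla_hV\|_\beta\|\varphi\|_\gamma
\qquad\text{if }\{\beta,\gamma\}=\{-\delta,1-\delta-\sigma\}.
\]
Finally, integration by parts in $x_k$ shows that
\[
B(f^h,\partial_kg^3,\partial_kw)
=-B(\partial_kf^h,\partial_kg^3,w)-B(f^h,\partial_k^2g^3,w).
\]
We take $\beta=-\delta$ in the first term and $\gamma=-\delta$ in the second.
By \eqref{hodge} and \eqref{M}, both are bounded by $AMD$. So Proposition
\ref{P2} still holds, and Section 5 finishes the proof.
\end{proof}

\end{document}
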